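\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\bf Hadamard Products, Singular Expansions,\\ and a Fixed Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fill, Flajolet, and Kapur proved that Hadamard products preserve the class of
functions to which singularity analysis applies, and that singular expansions
can be composed term by term. We give a short proof of their theorem. After
the substitution $z=\zeta^2$, a Hadamard product is an integral over one fixed
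circle through $1$ and $-1$. This integral yields the analytic continuation
without any deformation of contours, and Taylor's formula, applied to the
integrand, yields the error term for all exponents at once.
\end{abstract}

\bigskip

Moments of costs on random trees are often encoded by generating functions in
which termwise products alternate with ordinary products and integrals. To
analyse them one needs to know what a termwise product does to a singularity.
The answer is the Hadamard composition theorem of Fill, Flajolet, and
Kapur~\cite[Theorem~11]{FFK}, and the purpose of this note is to prove it by
simpler means.

Section~\ref{sec:intro} explains the idea and its antecedents.
Section~\ref{sec:domains} gives the definitions and two elementary inequalities
about a circle. The proof occupies Section~\ref{sec:hadamard}, which ends with
the theorem itself (Theorem~\ref{thm:main}). Section~\ref{sec:logs} adds
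logarithmic factors.

\section{Introduction}\label{sec:intro}

The \emph{Hadamard product} of $f(z)=\sum f_nz^n$ and $g(z)=\sum g_nz^n$ is
\[
h(z)=(f\odot g)(z):=\sum_{n\ge0}f_ng_nz^n .
\]
Singularity analysis~\cite{FO} reads the asymptotics of coefficients from an
expansion at $z=1$, provided that the expansion holds in a $\Delta$-domain,
which reaches beyond the unit disc. We want to pass from such expansions of $f$
and $g$ to one of $h$. The product is bilinear, and the product of two powers
of $1-z$ is a hypergeometric function. The difficulty therefore lies in the
rule
\begin{equation}\label{eq:rule}
O(|1-z|^a)\odot O(|1-z|^b)=\text{polynomial}+O(|1-z|^{a+b+1}),
\end{equation}
where a logarithm must be inserted if $a+b+1$ is a nonnegative integer.

The proof in~\cite{FFK} integrates $f(w)g(z/w)\,dw/w$ along a contour that
separates $w=1$ from $w=z$. The contour moves with $z$. It consists of two arcs
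and two tangents, and three constants have to be adjusted so that it stays in
the domain of the integrand. This gives~\eqref{eq:rule} for $a+b+1<0$. The
other exponents are reached through two further theorems, on differentiation
and on integration of singular expansions.

We share $z$ equally between the two factors:
\begin{equation}\label{eq:sym}
h(\zeta^2)=\frac1{2\pi i}\oint_\gamma f(\zeta w)\,g(\zeta/w)\,\frac{dw}{w}.
\end{equation}
The points to be separated are now $w=\zeta$ and $w=1/\zeta$. Every circle
through $\pm1$ does this automatically, since $w\mapsto1/w$ exchanges its two
sides. We take for $\gamma$ such a circle, with its centre slightly above the
origin, and never move it. The squares of the points inside $\gamma$ cover a
whole $\Delta$-domain, so~\eqref{eq:sym} is the required continuation. As
$\gamma$ is fixed, we can also subtract a Taylor polynomial in $\zeta-1$ under
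the integral sign, and~\eqref{eq:rule} follows for all $a$ and $b$ together.

\medskip

The closest earlier work is~\cite{FFK}, to which the theorem, the reduction
to~\eqref{eq:rule}, and the use of hypergeometric functions are due. Accounts
of that treatment appear in~\cite[Ch.~4]{Kapur} and~\cite[\S VI.10.2]{FS}, and
later applications such as~\cite[\S12]{FJ} rely on it. On the unit circle,
\eqref{eq:sym} is Parseval's formula, which is the starting point of
Hadamard's paper~\cite[\S2]{Hadamard}. Continuing a product by freezing a
contour and moving the variable goes back to Hadamard and Borel;
see~\cite{LSS} for the history. Symmetric contours are familiar for additive
convolution in \'Ecalle's theory of resurgence~\cite{Sauzin}, and subtracting
Taylor terms from a singular integrand is a standard device. What we contribute
is the use of an off-centre circle in~\eqref{eq:sym} and the resulting proof
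of~\eqref{eq:rule}, which to our knowledge are new.

Two other lines of work are related. P\'erez-Marco~\cite{PM} computes the
monodromy of $h$ when $f$ and $g$ can be continued around their singularities,
which is not assumed here. The Le~Roy--Lindel\"of theory~\cite{Beauduin,FGS}
relates continuation of a series to analytic interpolation of its
coefficients, and to reach~\eqref{eq:rule} that way one would need the
correspondence, with growth bounds, in both directions. Our proof
of~\eqref{eq:rule} uses only the basic properties of analytic functions.

\section{Singular expansions and their domains}\label{sec:domains}

In this section we recall the class of functions under study and then prepare
the contour. We write $X\asymp Y$ when $X=O(Y)$ and $Y=O(X)$, and we set
$L(z):=\log\frac1{1-z}$.

\subsection{Definitions}

\begin{definition}
A \emph{$\Delta$-domain} is a set
\[
\Delta(\phi,\eta):=\{z\ne1:\ |z|<1+\eta,\ |\Arg(z-1)|>\phi\},
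\qquad \eta>0,\quad 0<\phi<\pi/2 .
\]
A function is \emph{$\Delta$-regular} if it is analytic in some
$\Delta$-domain.\footnote{The definition in~\cite{FFK} also normalizes the
radius of convergence to be $1$. For a Hadamard product, what is proved there,
as here, is continuation to a $\Delta$-domain; the point $1$ is not shown to be
an actual singularity.} It has a \emph{singular expansion} if moreover,
uniformly in some $\Delta$-domain,
\[
f(z)=\sum_{m=0}^Mc_m(1-z)^{\alpha_m}+O(|1-z|^A),
\]
with complex $c_m$ and real $\alpha_0<\dots<\alpha_M<A$.
\end{definition}

It is easier to compute with domains given by one inequality:
\[
\Omega_\varepsilon:=\{z:\ |z|-1<\varepsilon|1-z|\},\qquad 0<\varepsilon<1 .
\]
These can replace the $\Delta$-domains. Indeed, $z\in\Omega_\varepsilon$
implies $\re(z-1)<\varepsilon|z-1|$ and $|z|<(1+\varepsilon)/(1-\varepsilon)$,
so a given $\Delta$-domain contains $\Omega_\varepsilon$ for small
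$\varepsilon$. Conversely, $\Omega_\varepsilon$ contains
$\Delta(\arccos\frac\varepsilon2,\varepsilon^2)$: if $|z-1|\le\varepsilon$ use
$|z|-1\le\frac12(|z|^2-1)=\re(z-1)+\frac12|z-1|^2$, and otherwise use
$|z|-1<\varepsilon^2$.

\subsection{A circle through $1$ and $-1$}

Fix $0<\lambda<1/6$ and put
\[
p(\zeta):=1-|\zeta|^2+2\lambda\im\zeta=1+\lambda^2-|\zeta-i\lambda|^2 .
\]
Let $D$ be the disc $\{p>0\}$ and let $\gamma=\{p=0\}$ be its boundary,
oriented positively. Since $p(1/w)=-p(w)/|w|^2$, the circle $\gamma$ is
invariant under $w\mapsto1/w$. On it $|w|\le1+2\lambda<2$, and hence also
$|w|>1/2$. The first lemma locates the arguments of $f$ and $g$
in~\eqref{eq:sym}.

\begin{lemma}\label{lem:circle}
Let $w\in\gamma$, let $x$ be either $\zeta w$ or $\zeta/w$, and put
$\sigma:=\lambda/20$.

$(i)$ If $\zeta\in D$, then $x\in\Omega_{6\lambda}$ and
$|1-x|\ge p(\zeta)/10$.

$(ii)$ If $w\ne1$ and $|\zeta-1|\le\sigma|1-w|$, then $x\in\Omega_{6\lambda}$
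and $|1-x|\asymp|1-w|$.
\end{lemma}

\begin{proof}
Write $x=\zeta/v$ with $v=w^{\pm1}\in\gamma$. Up to factors between $1/2$
and~$2$, $|1-x|$ equals $|\zeta-v|$ and $|1-w|$ equals $|1-v|$. The function
$p$ vanishes at $v$ and at~$1$, and it is $5$-Lipschitz on $|\zeta|\le2$.
In case~$(i)$ this gives $p(\zeta)\le5|\zeta-v|\le10|1-x|$. In case~$(ii)$ we
have $|\zeta-1|\le\frac\lambda{10}|1-v|$, so
$\frac23|1-v|\le|\zeta-v|\le2|1-v|$ and $|p(\zeta)|\le\frac\lambda2|1-v|$.

In both cases $-p(\zeta)<\lambda|\zeta-v|$, so that
\[
|\zeta|^2-|v|^2=2\lambda\im(\zeta-v)-p(\zeta)<3\lambda|\zeta-v| .
\]
Dividing by $|v|(|\zeta|+|v|)$, which is at least $|v|/2$, we get
$|x|-1<6\lambda|1-x|$.
\end{proof}

The second lemma shows that the squares of the points of $D$ cover
$\Omega_{\lambda/4}$.

\begin{lemma}\label{lem:root}
If $z\in\Omega_{\lambda/4}$, $\zeta^2=z$, and $\im\zeta\ge0$, then
$p(\zeta)\ge\frac\lambda2|1-z|>0$.
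\end{lemma}

\begin{proof}
Put $t:=1-|z|$. The identity $|1-z|^2=t^2+4(\im\zeta)^2$ gives
$2\im\zeta\ge|1-z|-|t|$, and so $p(\zeta)\ge\lambda|1-z|+t-\lambda|t|$. If
$t\ge0$, then $t-\lambda|t|\ge0$. If $t<0$, then
$t-\lambda|t|\ge2t>-\frac\lambda2|1-z|$.
\end{proof}

\section{Hadamard products of singular expansions}\label{sec:hadamard}

We treat products of powers in Subsection~\ref{sub:powers} and products of
remainders in Subsection~\ref{sub:errors}. The two are independent, and
Subsection~\ref{sub:main} combines them.

\subsection{Products of powers}\label{sub:powers}

This part is classical and follows~\cite{FFK}. Comparison of coefficients gives
\[
(1-z)^a\odot(1-z)^b={}_2F_1[-a,-b;1;z].
\]
Write $Z:=1-z$, $s:=a+b+1$, and $(x)_k:=x(x+1)\cdots(x+k-1)$. The series
\begin{align*}
U&:=\frac1{\Gamma(1+a)\Gamma(1+b)}
 \sum_{k\ge0}\frac{(-a)_k(-b)_k}{\Gamma(k+1-s)}\,\frac{Z^k}{k!},\\
V&:=\frac1{\Gamma(-a)\Gamma(-b)}
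 \sum_{k\ge0}\frac{(1+a)_k(1+b)_k}{\Gamma(k+1+s)}\,\frac{Z^k}{k!}
\end{align*}
are analytic in $(a,b,Z)$ for $a,b\in\mathbb C$ and $|Z|<1$. Gauss's connection
formula \cite[Eq.~15.8.4]{DLMF} states that, for all $a,b$ and for $|Z|<1$,
$|\Arg Z|<\pi$,
\begin{equation}\label{eq:gauss}
\frac{\sin\pi s}{\pi}\;{}_2F_1[-a,-b;1;z]=U-Z^sV .
\end{equation}

\begin{proposition}\label{prop:powers}
For all $a,b$, and for $|Z|<1$, $|\Arg Z|<\pi$,
\[
(1-z)^a\odot(1-z)^b=
\begin{cases}
\dfrac{\pi}{\sin\pi s}\,\bigl(U-Z^sV\bigr),& s\notin\Z,\\[2ex]
(-1)^s\bigl(\partial_aU-Z^s\partial_aV+Z^sV\,L(z)\bigr),& s\in\Z.
\end{cases}
\]
\end{proposition}

\begin{proof}
If $s\notin\Z$, divide~\eqref{eq:gauss} by $\pi^{-1}\sin\pi s$. If $s\in\Z$,
differentiate~\eqref{eq:gauss} with respect to~$a$.
\end{proof}

\subsection{Products of remainders}\label{sub:errors}

We now prove~\eqref{eq:rule}. For real $\kappa$, let
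\[
E_\kappa(z):=
\begin{cases}
|1-z|^\kappa,&\kappa\notin\{0,1,2,\dots\},\\
|1-z|^\kappa\,(1+|L(z)|),&\kappa\in\{0,1,2,\dots\}.
\end{cases}
\]
A polynomial of degree less than $\kappa$ is understood to be zero when
$\kappa\le0$.

\begin{proposition}\label{prop:errors}
Let $a,b$ be real and $\kappa:=a+b+1$. Suppose that $f$ and $g$ are analytic in
a $\Delta$-domain, where $f(z)=O(|1-z|^a)$ and $g(z)=O(|1-z|^b)$. Then
$h:=f\odot g$ is $\Delta$-regular and, uniformly in some $\Delta$-domain,
\begin{equation}\label{eq:errors}
h(z)=P(1-z)+O(E_\kappa(z)),
\end{equation}
where $P$ is a polynomial of degree less than $\kappa$.
\end{proposition}

\begin{proof}
Choose $\lambda$ so small that the hypotheses hold in $\Omega_{6\lambda}$, and
set
\[
K(\zeta,w):=f(\zeta w)\,g(\zeta/w),\qquad
H(\zeta):=\frac1{2\pi i}\oint_\gamma K(\zeta,w)\,\frac{dw}w .
\]

\emph{Continuation.} By Lemma~\ref{lem:circle}$(i)$, $H$ is analytic in $D$.
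For $|\zeta|<1/2$ the Taylor series of both factors converge absolutely and
uniformly on $\gamma$, and termwise integration gives $H(\zeta)=h(\zeta^2)$.
Hence $H(\zeta)=H(-\zeta)$ throughout the convex set $D\cap(-D)$. So
$h(\zeta^2):=H(\zeta)$ is a well-defined analytic continuation of $h$ to
$\{\zeta^2:\zeta\in D\}$. This set contains $\Omega_{\lambda/4}$ by
Lemma~\ref{lem:root}, and thus $h$ is $\Delta$-regular.

\smallskip
\emph{Taylor expansion of the integrand.} For $w\in\gamma\setminus\{1\}$ put
$r:=|1-w|$. By Lemma~\ref{lem:circle}$(ii)$, $K(\cdot,w)$ is analytic and
$O(r^{\kappa-1})$ in the disc $|\zeta-1|\le\sigma r$. By Cauchy's inequalities,
in that disc
\begin{equation}\label{eq:taylor}
K(\zeta,w)=\sum_{j\ge0}k_j(w)(\zeta-1)^j,\qquad
k_j(w)=O\bigl(r^{\kappa-1}(\sigma r)^{-j}\bigr),
\end{equation}
uniformly in $j$ and $w$. Let $J$ be the least nonnegative integer with
$J\ge\kappa$. Since $r$ is comparable to the arc length from $1$ to $w$, the
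integrals $q_j:=\frac1{2\pi i}\oint_\gamma k_j(w)\,dw/w$ converge absolutely
for $j<J$. Thus, for $\zeta\in D$,
\begin{equation}\label{eq:rem}
H(\zeta)-\sum_{j<J}q_j(\zeta-1)^j
=\frac1{2\pi i}\oint_\gamma R(\zeta,w)\,\frac{dw}w,
\end{equation}
where $R(\zeta,w):=K(\zeta,w)-\sum_{j<J}k_j(w)(\zeta-1)^j$.

\smallskip
\emph{The estimate.} Let $z\in\Omega_{\lambda/4}$ be close to $1$, with
$\im z\ge0$. Let $\zeta$ be its principal square root, and put
$\delta:=|1-\zeta|\asymp|1-z|$.

If $\sigma r\ge2\delta$, summing the tail of~\eqref{eq:taylor} gives
\[
R=O\bigl(\delta^Jr^{\kappa-1-J}\bigr).
\]
If $\sigma r<2\delta$, then $|1-\zeta w^{\pm1}|\asymp\delta$: it is at most
$2r+2\delta$, and it is at least $\lambda|1-z|/20$ by
Lemmas~\ref{lem:circle}$(i)$ and~\ref{lem:root}. Bounding the terms of $R$
separately, we get
\[
R=O\Bigl(\delta^{\kappa-1}+\sum_{j<J}\delta^jr^{\kappa-1-j}\Bigr).
\]
The second range is an arc of length $O(\delta)$ around $1$. As $\kappa-j>0$
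for $j<J$, it contributes $O(\delta^\kappa)$ to~\eqref{eq:rem}. The first range
contributes
\[
O\Bigl(\delta^J\int_\delta^4r^{\kappa-1-J}\,dr\Bigr),
\]
which is $O(\delta^\kappa)$ if $J>\kappa$ and $O(\delta^\kappa\log(1/\delta))$
if $J=\kappa$. So~\eqref{eq:rem} is $O(E_\kappa(z))$. Since $\zeta$ is analytic
in $z$ at $1$, the sum $\sum_{j<J}q_j(\zeta-1)^j$ equals $P(1-z)+O(|1-z|^J)$
with $\deg P<J$. This proves~\eqref{eq:errors} near $1$ for $\im z\ge0$.

Applying this to $\overline{f(\bar z)}$ and $\overline{g(\bar z)}$ covers
$\im z\le0$. The two polynomials obtained have degree less than $\kappa$ and
differ by $O(E_\kappa(z))$ as $z\uparrow1$, so they are equal. Finally, outside
any neighbourhood of $1$, the estimate holds in $\Omega_{\lambda/8}$ by
compactness.
\end{proof}

\begin{remark}
For $0<x<1$, apply Cauchy's inequalities to $h(z)-P(1-z)$ on the circle
$|z-x|=(1-x)/2$. They show that its derivatives of order $j<\kappa$ at $x$ tend
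to $0$ as $x\uparrow1$. Hence
\begin{equation}\label{eq:P}
P(1-z)=\sum_{0\le j<\kappa}\frac{h^{(j)}(1^-)}{j!}\,(z-1)^j .
\end{equation}
\end{remark}

\subsection{The composition theorem}\label{sub:main}

Only bilinearity remains to be used.

\begin{theorem}[Fill, Flajolet, and Kapur~\cite{FFK}]\label{thm:main}
Let $f$ and $g$ be $\Delta$-regular, with singular expansions
\[
f(z)=\sum_{m=0}^Mc_m(1-z)^{\alpha_m}+O(|1-z|^A),\qquad
g(z)=\sum_{n=0}^Nd_n(1-z)^{\beta_n}+O(|1-z|^B),
\]
and let $C:=1+\min(\alpha_0+B,\,A+\beta_0)$. Then $f\odot g$ is
$\Delta$-regular and, uniformly in some $\Delta$-domain,
\begin{equation}\label{eq:main}
(f\odot g)(z)=\sum_{m,n}c_md_n\bigl[(1-z)^{\alpha_m}\odot(1-z)^{\beta_n}\bigr]
+P(1-z)+O(E_C(z)).
\end{equation}
Each bracket has the complete expansion given by
Proposition~\ref{prop:powers}. The polynomial $P$ has degree less than $C$. It
is given by~\eqref{eq:P}, with $\kappa=C$ and with $h$ the difference between
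$f\odot g$ and the double sum.
\end{theorem}

\begin{proof}
Write $f=S+F$ and $g=T+G$, where $S$ and $T$ are the finite sums. All four
functions are $\Delta$-regular. Since $\Delta$-domains are bounded, exponents
in upper bounds may be lowered, so
\begin{align*}
S&=O(|1-z|^{\alpha_0}),& G&=O(|1-z|^{C-1-\alpha_0}),\\
g&=O(|1-z|^{\beta_0}),& F&=O(|1-z|^{C-1-\beta_0}).
\end{align*}
Now $f\odot g=S\odot T+S\odot G+F\odot g$. All three terms are $\Delta$-regular
by Proposition~\ref{prop:errors}. The first is the double sum
in~\eqref{eq:main}, and Proposition~\ref{prop:errors} applies with $\kappa=C$
to each of the other two.
\end{proof}

The error in~\eqref{eq:main} is $O(|1-z|^C)$ unless $C$ is a nonnegative
integer. The logarithm in that case is the one in Proposition~10$(ii)$
of~\cite{FFK}, to which the theorem there refers for its error terms, although
its displayed formula omits it. The logarithm cannot be dropped in general.

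\begin{example}
Take $f=(1-z)^{-1}+(1-z)^{-1/2}$ and $g=(1-z)^{-1/2}$, with $M=N=0$,
$\alpha_0=-1$, $A=\beta_0=-1/2$, and $B=1$. Then $C=0$ and $P=0$. The error
in~\eqref{eq:main} is the generating function of the return probabilities of
the planar random walk,
\[
(1-z)^{-1/2}\odot(1-z)^{-1/2}=\sum_{n\ge0}\binom{2n}{n}^2\frac{z^n}{16^n}.
\]
By Proposition~\ref{prop:powers} it equals $\pi^{-1}L(z)+O(1)$, which is
unbounded.
\end{example}

\section{Logarithmic terms}\label{sec:logs}

The remarks in~\cite{FFK} extend the theorem to expansions whose coefficients
are polynomials in $L(z)$. Both propositions adapt directly. Let $k,l$ be
nonnegative integers.

For powers, the product $[Z^aL^k]\odot[Z^bL^l]$ is obtained by applying
$(-\partial_a)^k(-\partial_b)^l$ to $Z^a\odot Z^b$. When $s\notin\Z$, one
differentiates the first formula of Proposition~\ref{prop:powers}. At an
integer $s_0$, one multiplies~\eqref{eq:gauss} by the analytic function
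$\pi(s-s_0)/\sin\pi s$ and compares Taylor coefficients in $(s,b)$. In both
cases the result has the form $W(Z)+Z^s\sum_{j\le k+l+1}W_j(Z)L^j$, with $W$
and the $W_j$ analytic in $|Z|<1$.

For remainders, let $\ell(t):=1+|\log t|$, and suppose that the bounds on $f$
and $g$ in Proposition~\ref{prop:errors} carry the factors $\ell(|1-z|)^k$ and
$\ell(|1-z|)^l$. In the proof, every bound containing a power of $r$ gains the
factor $\ell(r)^{k+l}$, and the bound $\delta^{\kappa-1}$ gains
$\ell(\delta)^{k+l}$. If $J=\kappa$, the integral over the first range is then
$O(\delta^\kappa\ell(\delta)^{k+l+1})$. In all the other integrals, the
substitution $r=\delta u$ and the inequality
$\ell(\delta u)\le\ell(\delta)\ell(u)$ give $O(\delta^\kappa\ell(\delta)^{k+l})$.
Thus~\eqref{eq:errors} holds with error $O(E_\kappa(z)\,\ell(|1-z|)^{k+l})$.
The proof of Theorem~\ref{thm:main} now applies to expansions with logarithmic
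terms, the error being multiplied by a power of $\ell(|1-z|)$.

\small
\begin{thebibliography}{99}

\bibitem{Beauduin}
K.~Beauduin, When can a power series be analytically continued?,
arXiv:2609.16676 (2026).

\bibitem{FFK}
J.~A. Fill, P.~Flajolet, and N.~Kapur, Singularity analysis, Hadamard products,
and tree recurrences, \emph{J. Comput. Appl. Math.} 174 (2005), 271--313;
arXiv:math/0306225.

\bibitem{FJ}
J.~A. Fill and S.~Janson, The sum of powers of subtree sizes for conditioned
Galton--Watson trees, arXiv:2104.02715 (2021).

\bibitem{FGS}
P.~Flajolet, S.~Gerhold, and B.~Salvy, Lindel\"of representations and
(non-)holonomic sequences, arXiv:0906.1957 (2009).

\bibitem{FO}
P.~Flajolet and A.~M. Odlyzko, Singularity analysis of generating functions,
\emph{SIAM J. Discrete Math.} 3 (1990), 216--240.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge
University Press, 2009.

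\bibitem{Hadamard}
J.~Hadamard, Th\'eor\`eme sur les s\'eries enti\`eres, \emph{Acta Math.} 22
(1899), 55--63.

\bibitem{Kapur}
N.~Kapur, \emph{Additive Functionals on Random Search Trees}, Ph.D. thesis, The
Johns Hopkins University, 2003; arXiv:math/0304411.

\bibitem{LSS}
Y.~Li, D.~Sauzin, and S.~Sun, Hadamard product and resurgence theory,
arXiv:2012.14175 (2020).

\bibitem{DLMF}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press,
2010.

\bibitem{PM}
R.~P\'erez-Marco, Monodromies of singularities of the Hadamard and e\~ne
product, arXiv:2009.14099 (2020).

\bibitem{Sauzin}
D.~Sauzin, On the stability under convolution of resurgent functions,
\emph{Funkcial. Ekvac.} 56 (2013), 397--413.

\end{thebibliography}

\end{document}
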